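\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{example}{Example}
\def\bU{\boldsymbol{U}}
\def\bu{\boldsymbol{u}}
\def\real{\mathbb{R}}
\def\Cov{\mathrm{Cov}}
\def\pS{p_{\mathrm{Simes}}}
\def\lam{\lambda}
\def\pf#1{\medskip\noindent\textsc{Proof of #1.}}
\def\qed{\hfill$\square$}

\begin{document}

\begin{center}
{\bf\large A DIMENSION-FREE SIMES INEQUALITY\\ FOR CORRELATED $t$ AND $F$ TESTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that $n$ hypotheses in a Gaussian linear model are tested with the same
estimate of the error variance. Can the size of the Simes test exceed its nominal
level $\alpha$ by a large factor? We prove that it cannot. For two-sided $t$ tests
the size is at most $e\alpha$, for every $n$, every correlation matrix, every level
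and every number of degrees of freedom. For the multivariate $t$ distribution, this
answers a question of Wei with the constant proposed there. The same bound holds for
$F$ tests with arbitrary, possibly unequal, numerator degrees of freedom. For
Hotelling tests sharing a covariance estimate whose degrees of freedom exceed its
dimension, the size is at most $4\alpha$. As consequences, the Hochberg and Hommel
procedures at level $\alpha/e$ control the familywise error rate at $\alpha$ for all
such $t$ and $F$ tests, and the Benjamini-Hochberg rule at level $\alpha\le 1/e$ has
false discovery rate at most $e\alpha\log(1/\alpha)$. The main tool is a maximal
inequality for soft-thresholded Pareto transforms of the $p$-values.
\end{abstract}

\section{Introduction}

Let $p_1,\ldots,p_n$ be $p$-values with order statistics
$p_{(1)}\le\cdots\le p_{(n)}$. The Simes test \cite{Simes86} rejects the
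intersection of the $n$ hypotheses at level $\alpha$ when
\begin{equation}\label{simes}
\pS=\min_{1\le k\le n} np_{(k)}/k\le\alpha .
\end{equation}
Its size governs several standard methods of multiple testing. The procedures of
Hochberg \cite{Hochberg88} and Hommel \cite{Hommel88} are derived from it, as are
widely used confidence bounds for the number of false discoveries
\cite{GoemanS11}. When all hypotheses are true, the size is the false discovery
rate (FDR) of the Benjamini-Hochberg rule \cite{BH95}.

The size equals $\alpha$ for independent uniform $p$-values. It is at most $\alpha$
under multivariate total positivity \cite{Sarkar98} and under positive regression
dependence \cite{BY01}. With no assumption on the dependence, the best possible
bound is $\min\{1,\alpha\sum_{k\le n}1/k\}$ \cite{Hommel83}, which loses a factor of
order $\log n$. Two-sided tests based on correlated normal variables do not satisfy
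the positive dependence conditions in general. Whether their Simes test always has
size at most $\alpha$ is an open problem, even for known variance; see
\cite{Zhang26} for recent results.

Wei \cite{Wei26} showed that Gaussian structure nevertheless removes the dependence
on $n$ from the analysis of the Benjamini-Hochberg rule. For Gaussian means with
arbitrary covariance, its FDR is at most of order $\alpha\log(1/\alpha)$. For
statistics with an estimated variance on $\nu$ degrees of freedom, Section~7 of
\cite{Wei26} asks whether
\begin{equation}\label{question}
P\{\pS\le\alpha\}\le C\alpha
\end{equation}
holds under the null hypothesis with an absolute constant $C$, for all $\nu$, all
dimensions and all correlation matrices, and in particular with $C=e$.

We prove (\ref{question}) with $C=e$ when the tests share a variance estimate, that
is, for the multivariate $t$ distribution. This is the situation for regression
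coefficients and for contrasts in the analysis of variance. The theorem also covers
$F$ tests of arbitrary linear hypotheses, and a companion theorem covers Hotelling
tests in multivariate regression. Tests with a separate variance estimate for each
hypothesis are not treated here.

One cannot simply condition on the variance estimate. Given a small value of the
estimate, the $p$-values are far from uniform, and the discrepancy is unbounded in
the tail. There are two further obstacles. A convex relaxation of (\ref{simes})
costs the factor $\{\nu/(\nu-1)\}^\nu$ for a tail of index $\nu>1$, and this factor
always exceeds $e$. For $\nu\le1$, no nonconstant increasing convex function of the
statistic is even integrable. We overcome the first obstacle by showing that the
common denominator supplies more positive dependence than the usual argument
needs. The surplus is enough to bring the constant down to $e$. For $\nu\le2$ we use
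a direct argument based on homogeneity.

Several ingredients are borrowed. Dividing the event of rejection among the
hypotheses and conditioning on one statistic at a time is the method of
\cite{BY01,BlanchardR08}. The use of Anderson's theorem \cite{Anderson55} for
conditional probabilities of symmetric convex sets goes back to \v Sid\'ak
\cite{Sidak67}. Even convex scores of Gaussian test statistics are used in
\cite{Ramdas26}, and our parametrization of the multivariate $t$ distribution is
that of \cite{FithianL22}. The passage from (\ref{question}) to an FDR bound is the
linking argument of Su \cite{Su18}. We claim no novelty for the limiting case of
scalar tests with known variance.

Section~\ref{main} states the main results. Section~\ref{analysis} constructs the
convex relaxation and studies its conditional distribution. Section~\ref{maximal}
gives the maximal inequality behind the main results, and
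Section~\ref{discussion} comments on their scope. All proofs are in the Appendix.

\section{Main results}\label{main}

We write $\|\cdot\|$ for the Euclidean norm and $x_+=\max(x,0)$. For an integer
$d\ge1$ and a real number $\nu>0$, let
\begin{equation}\label{G}
G_{d,\nu}(u)=P\big\{\chi^2_d/\chi^2_\nu>u^2\big\},\quad u\ge0,
\end{equation}
where the two chi-square variables are independent.

\subsection{The Simes test for $t$ and $F$ statistics}

Let $Z_1,\ldots,Z_n$ be jointly Gaussian vectors, and let $S$ be independent of
them, with
\begin{equation}\label{model-F}
Z_j\sim N(\mu_j,\sigma^2I_{d_j}),\qquad S\sim\sigma^2\chi^2_\nu .
\end{equation}
The matrices $\Cov(Z_i,Z_j)$, $i\ne j$, are arbitrary, and the joint distribution may
be singular. The hypothesis $H_j\colon\mu_j=0$ is tested with
\begin{equation}\label{p-F}
U_j=\|Z_j\|/\sqrt S,\qquad p_j=G_{d_j,\nu}(U_j).
\end{equation}
This is the $F$ test on $(d_j,\nu)$ degrees of freedom. For $d_j=1$ it is the
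two-sided $t$ test.

\begin{thm}\label{th-F}
Suppose that (\ref{model-F}) holds with $\mu_1=\cdots=\mu_n=0$, and let the
$p$-values be as in (\ref{p-F}). Then, for all $n\ge1$, $\nu>0$ and $0<\alpha<1$,
\begin{equation}\label{e-bound}
P\{\pS\le\alpha\}\le e\alpha .
\end{equation}
\end{thm}

The size is exactly $\alpha$ when the $Z_j$ are identical. Thus the worst size over
all models (\ref{model-F}) lies between $\alpha$ and $e\alpha$. The factor $e$ is
smaller than $\sum_{k\le n}1/k$ for all $n\ge9$; the latter is about $9.8$ for
$n=10^4$. Letting $\nu\to\infty$ gives (\ref{e-bound}) for chi-square tests with
known variance.

\begin{example}
Let $Y\sim N(\theta,\sigma^2I_N)$, where $\theta$ lies in a subspace $M$ of dimension
$N-\nu<N$. Let $H_j$ state that $\theta$ is orthogonal to a subspace $M_j\subset M$
of dimension $d_j$. Then (\ref{model-F}) holds, with $Z_j$ the coordinates of the
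projection of $Y$ in an orthonormal basis of $M_j$, and $S$ the residual sum of
squares. The subspaces may overlap in any way, and $n$ may exceed $N$. Regression
coefficients, groups of coefficients and all pairwise contrasts in an unbalanced
design are special cases.
\end{example}

\subsection{The Simes test for Hotelling statistics}

In a regression with $d$ responses, the variance estimate becomes a Wishart matrix.
Let $Z_1,\ldots,Z_n\in\real^d$ be jointly Gaussian, and let $S$ be independent of
them, with
\begin{equation}\label{model-H}
EZ_j=\mu_j,\qquad \Cov(Z_i,Z_j)=\Sigma_{ij}\Psi,\qquad S\sim W_d(\nu+d-1,\Psi).
\end{equation}
Here $\Sigma$ is any correlation matrix, $\Psi$ is positive definite and $\nu$ is a
positive integer. Hotelling's test of $H_j\colon\mu_j=0$ uses
\begin{equation}\label{p-H}
U_j=(Z_j^\top S^{-1}Z_j)^{1/2},\qquad p_j=G_{d,\nu}(U_j).
\end{equation}

\begin{thm}\label{th-H}
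Suppose that (\ref{model-H}) holds with $\nu\ge2$ and $\mu_1=\cdots=\mu_n=0$, and let
the $p$-values be as in (\ref{p-H}). Then, for all $n\ge1$ and $0<\alpha<1$,
\[
P\{\pS\le\alpha\}\le\Big(\frac{\nu}{\nu-1}\Big)^{\nu}\alpha\le4\alpha .
\]
\end{thm}

\subsection{Error rates in multiple testing}

Both models are closed under taking subsets of the hypotheses. The two theorems
therefore apply to the true hypotheses, whatever the other means are.

\begin{thm}\label{th-mt}
Let the means be arbitrary, and let $n_0\ge1$ be the number of true hypotheses. Put
$C=e$ in model (\ref{model-F}), and $C=\{\nu/(\nu-1)\}^\nu$ in model (\ref{model-H})
with $\nu\ge2$.

(i) The Hochberg and Hommel procedures at level $\alpha$ have familywise error rate
at most $C\alpha$.

(ii) With probability at least $1-C\alpha$,
\[
\#\{j\colon \mu_j=0,\ p_j\le t\}<n_0t/\alpha\quad\hbox{for all }0<t\le1 .
\]

(iii) If $q=\alpha n_0/n\le1/C$, the Benjamini-Hochberg rule at level $\alpha$ has
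\[
\mathrm{FDR}\le Cq\log\{e/(Cq)\}.
\]
For $t$ and $F$ tests, this bound is $eq\log(1/q)$.
\end{thm}

\section{Analysis of a convex relaxation}\label{analysis}

In this section and the next, all means are zero. By invariance we take $\sigma=1$
and $\Psi=I_d$, and we put $d_j=d$ in model (\ref{model-H}). Define
\begin{equation}\label{V}
\bU=(U_1,\ldots,U_n),\quad \kappa(u)=\sqrt{1+u^2},\quad
V_j(u)=\{G_{d_j,\nu}(u)\}^{-1/\nu}.
\end{equation}
Since $p_j$ is uniform, $V_j(U_j)=p_j^{-1/\nu}$ has the Pareto tail $v^{-\nu}$,
$v\ge1$.

The Simes test counts the $V_j(U_j)$ above each threshold, and its acceptance
region is not convex. We replace the counts by sums of soft-thresholded values and
summarize these sums by one statistic $B(\bU)$. We then show that $B(\bU)$ grows
stochastically with each $U_i$, at a definite rate in model (\ref{model-F}).

\subsection{The Pareto transform}

\begin{lem}\label{lm-pareto}
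Let $d\ge1$, $\nu>0$ and $G=G_{d,\nu}$.

(i) The function $G^{-1/\nu}$ is increasing and convex on $[0,\infty)$, and equals
$1$ at $0$.

(ii) Regard $w=\nu\log\kappa(u)$ as a function of $\ell=-\log G(u)$, and let
$\eta(\ell)=dw/d\ell>0$. Then
\begin{equation}\label{eta}
\int_0^\infty\big(3/4-\eta(\ell)\big)_+\,d\ell\le1/2 .
\end{equation}
\end{lem}

The function $\eta$ is the derivative of $\log\kappa$ with respect to
$\log G^{-1/\nu}$. Part (ii) bounds its total shortfall below $3/4$, uniformly in
$d$ and $\nu$.

\subsection{Soft-thresholded sums}

Let $\nu>1$, $m=\nu-1$ and $\gamma>0$. For $c>0$ and $\bu\in[0,\infty)^n$, define
\begin{equation}\label{g}
g_c(\bu)=\frac1n\sum_{j=1}^n\big(V_j(u_j)-c\big)_+,\qquad
b(c)=\frac{c^{-m}}{\gamma m}.
\end{equation}
For $c\ge1$ we have $b(c)=Eg_c(\bU)/\gamma$. The inverse of $b$ is
$b^{-1}(\beta)=(\gamma m\beta)^{-1/m}$. With $\sup\emptyset=0$, let
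\begin{equation}\label{B}
B(\bu)=\sup\big\{g_c(\bu)\colon c\ge1,\ g_c(\bu)\ge b(c)\big\}.
\end{equation}
Thus $B(\bu)>0$ if and only if $g_c(\bu)\ge b(c)$ for some $c\ge1$.

\begin{lem}\label{lm-B}
(i) The function $B$ is finite, Borel and nondecreasing in each coordinate. The set
$\{B\le\beta\}$ is convex for every $\beta\ge0$.

(ii) For $\lam\ge1$, $B(\lam\bu)\ge\lam B(\bu)$.

(iii) Let $\phi(v,\beta)=(v-b^{-1}(\beta))_+/\beta$ for $\beta>0$, and
$\phi(v,0)=0$. Then
\begin{equation}\label{split}
I\{B(\bu)>0\}\le\frac1n\sum_{i=1}^n\phi\big(V_i(u_i),B(\bu)\big).
\end{equation}
\end{lem}

Inequality (\ref{split}) reduces the problem to the joint distribution of $U_i$ and
$B(\bU)$ for one index $i$ at a time.

\subsection{Conditioning on one statistic}

\begin{lem}\label{lm-cond}
Let $s=1$ in model (\ref{model-F}) and $s=0$ in model (\ref{model-H}). For each $i$,
there is a version of the conditional distribution of
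\[
B(\bU)/\kappa(U_i)^s\quad\hbox{given }U_i=u
\]
which is stochastically nondecreasing in $u>0$.
\end{lem}

For $s=0$ this is positive regression dependence of $B(\bU)$ on $U_i$. For $s=1$ it
is stronger: $B(\bU)$ still increases after division by $\kappa(U_i)$. This is the
source of the improvement from $\{\nu/(\nu-1)\}^\nu$ to $e$.

\subsection{Few degrees of freedom}

When $\nu$ is small, rejections are mostly caused by small values of $S$. The
following bound uses this fact and needs no convex relaxation.

\begin{lem}\label{lm-small}
In model (\ref{model-F}) with $0<\nu\le2$,
\[
P\{\pS\le\alpha\}\le\frac{\alpha(1-\alpha/2)}{(1-\alpha)^2},\quad 0<\alpha<1 .
\]
\end{lem}

\section{A maximal inequality}\label{maximal}

For a single threshold $c$, the Markov inequality bounds the probability of
$g_c(\bU)\ge Eg_c(\bU)/\gamma$ by $\gamma$. The next theorem shows that there is no
cost in allowing all thresholds at once. For $t$ and $F$ statistics the bound is
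even smaller than $\gamma$.

\begin{thm}\label{th-max}
Let $\nu>1$, $\gamma>0$ and
\[
\Omega_\gamma=\big\{g_c(\bU)\ge Eg_c(\bU)/\gamma\ \hbox{ for some }c\ge1\big\}.
\]

(i) In both models (\ref{model-F}) and (\ref{model-H}), $P(\Omega_\gamma)\le\gamma$.

(ii) In model (\ref{model-F}) with $\nu\ge2$,
\begin{equation}\label{max-F}
P(\Omega_\gamma)\le\gamma\,\frac{(\nu-1)\{1+1/(4\nu)\}}{\nu-1/4}.
\end{equation}
\end{thm}

The event $\Omega_\gamma$ contains the rejection region of the Simes test when
$\gamma$ is a suitable multiple of $\alpha$. Part (i) then gives
Theorem~\ref{th-H}, and part (ii) gives Theorem~\ref{th-F} for $\nu\ge2$.

\section{Discussion}\label{discussion}

A one-sided $t$ test has a $p$-value at least half as large as the two-sided one.
Theorem~\ref{th-F} therefore gives the bound $2e\alpha$ for one-sided tests when all
means are zero, with correlations of either sign.

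We do not claim that $e$ is the best constant in (\ref{e-bound}). The region
$\Omega_\gamma$ is in general larger than the rejection region of the Simes test,
and our argument does not decide whether the constant can be reduced to $1$.

The common variance estimate enters through Lemma~\ref{lm-cond}. A larger value of
one statistic makes the shared denominator smaller, and so pushes all the other
statistics outward. With a separate denominator for each test this mechanism is
not available, and our proof does not apply.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\pf{Lemma \ref{lm-pareto}}
(i) The density $f=-G'$ is proportional to $u^{d-1}\kappa(u)^{-\nu-d}$. Hence
$h=f^{-1/(\nu+1)}$ is proportional to $\kappa(u)^au^{1-a}$, where
$a=(\nu+d)/(\nu+1)\ge1$. The function $(y,u)\mapsto y^au^{1-a}$ is jointly convex on
$(0,\infty)^2$ and increasing in $y$. Since $\kappa$ is convex, so is $h$.

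The second derivative of $G^{-1/\nu}$ has the sign of
\[
(1+1/\nu)f^2+f'G=(\nu+1)h^{-\nu-2}\big(h^{-\nu}/\nu-h'G\big).
\]
This is positive where $h'\le0$. Where $h'(u)>0$, the convexity of $h$ gives
\[
G(u)\le\int_0^\infty\{h(u)+xh'(u)\}^{-\nu-1}dx=\frac{h(u)^{-\nu}}{\nu h'(u)} .
\]
Thus $G^{-1/\nu}$ is convex. The other assertions are immediate.

(ii) Let $U$ have density $f$. As $du/dw=\kappa(u)^2/(\nu u)$, the variable
$\nu\log\kappa(U)$ has density proportional to $e^{-w}\omega(w)$, where
\[
\omega(w)=\big(1-e^{-2w/\nu}\big)^{(d-2)/2}.
\]
Its upper tail probability at $w$ is $e^{-\ell}$, so $\eta$ is the reciprocal of its
hazard rate:
\[
\eta=\int_0^\infty e^{-x}\,\frac{\omega(w+x)}{\omega(w)}\,dx .
\]
For $d\ge2$, $\omega$ is nondecreasing. Then $\eta\ge1$ and the integral in
(\ref{eta}) vanishes.

Let $d=1$. Then $\log\omega(w)=\sum_{k\ge1}e^{-2kw/\nu}/(2k)$ is convex, so $\eta$ is
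nondecreasing. Since $w=0$ at $\ell=0$,
\begin{equation}\label{J}
\int_0^\infty(3/4-\eta)_+\,d\ell=\sup_{\ell\ge0}\{3\ell/4-w(\ell)\}.
\end{equation}
The function $w^{1/2}\omega(w)$ is increasing. Hence $\nu\log\kappa(U)$ dominates
$\chi^2_1/2$ in the likelihood ratio order, and with $t=\sqrt{2w}$,
\[
e^{-\ell}\ge P\{\chi_1^2>t^2\}=\sqrt{2/\pi}\int_0^\infty e^{-(t+x)^2/2}dx .
\]
Let $X$ be exponential with mean $\delta=5^{-1/2}$. By Jensen's inequality and
$t\delta\le t^2/6+3\delta^2/2$, the last integral equals
\[
\delta Ee^{X/\delta-(t+X)^2/2}\ge\delta e^{1-t^2/2-t\delta-\delta^2}
\ge\sqrt{e/5}\,e^{-2t^2/3}.
\]
Since $\sqrt{2e/(5\pi)}>0.58>e^{-2/3}$, we obtain $\ell\le2/3+4w/3$. The right side of
(\ref{J}) is therefore at most $1/2$. \qed

\pf{Lemma \ref{lm-B}}
By Lemma~\ref{lm-pareto} (i), $g_c$ is convex and nondecreasing in each coordinate,
and $g_c(0)=0$ for $c\ge1$. Also, $g_c(\bu)$ is continuous in $(c,\bu)$ and
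nonincreasing in $c$. Call $c\ge1$ feasible for $\bu$ if $g_c(\bu)\ge b(c)$.

(i) We have $B\le g_1<\infty$. Increasing a coordinate of $\bu$ preserves
feasibility and does not decrease $g_c$, so $B$ is nondecreasing. For $\beta\ge0$,
\[
\{B\le\beta\}=\bigcap_{c\ge1}\big\{g_c<b(c)\ \hbox{ or }\ g_c\le\beta\big\}.
\]
The set indexed by $c$ is $\{g_c<b(c)\}$ if $\beta<b(c)$, and $\{g_c\le\beta\}$
otherwise. It is convex in both cases. Finally, $\{B>\beta\}$ is the projection of a
$\sigma$-compact set of pairs $(c,\bu)$, so it is Borel.

(ii) Convexity and $g_c(0)=0$ give $g_c(\lam\bu)\ge\lam g_c(\bu)$ for $c\ge1$ and
$\lam\ge1$. Every $c$ feasible for $\bu$ is thus feasible for $\lam\bu$, and the
assertion follows.

(iii) Let $\beta=B(\bu)>0$. The feasible set is closed and nonempty, so it has a
smallest element $c_*$. Then $\beta=g_{c_*}(\bu)\ge b(c_*)$. As $b$ is decreasing,
$b^{-1}(\beta)\le c_*$, and hence $g_{b^{-1}(\beta)}(\bu)\ge\beta$. Division by
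$\beta$ gives (\ref{split}). \qed

\pf{Lemma \ref{lm-cond}}
For $x=(x_1,\ldots,x_n)$ with $x_j\in\real^{d_j}$, put
\[
\tilde B(x)=B(\|x_1\|,\ldots,\|x_n\|).
\]
By Lemma~\ref{lm-B} (i), the sets $\{\tilde B\le\beta\}$ are convex and symmetric
about the origin. We use Anderson's theorem \cite{Anderson55} in the following
form. If $W$ is a centered Gaussian vector, possibly singular, $K$ is a symmetric
convex Borel set and $a$ is a fixed vector, then $P\{ta+W\in K\}$ is nonincreasing in
$t\ge0$. Indeed, this probability is even in $t$, and it is log-concave because
Gaussian measures are log-concave.

Fix $i$ and $0<u<u'$. Put
\begin{equation}\label{lam}
\lam=\kappa(u')/\kappa(u)\ge1,\qquad \tilde u=u'/\lam\ge u .
\end{equation}
The last inequality holds because $u/\kappa(u)$ is increasing.

\smallskip
{\it Model (\ref{model-F}).} Write $Z_j=A_jZ_i+W_j$ with $A_j=\Cov(Z_j,Z_i)$. Then
$W=(W_1,\ldots,W_n)$ is centered Gaussian and independent of $(Z_i,S)$. Let
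\[
r=(\|Z_i\|^2+S)^{1/2},\qquad \xi=Z_i/\|Z_i\|,\qquad a=(A_1\xi,\ldots,A_n\xi).
\]
The variables $U_i$, $r$, $\xi$ and $W$ are independent, and
$\sqrt S=r/\kappa(U_i)$. Therefore $(Z_1,\ldots,Z_n)/\sqrt S=X(U_i)$, where
\[
X(u)=ua+\kappa(u)W/r .
\]
The distribution of $\tilde B(X(u))$ is thus a version of the conditional
distribution of $B(\bU)$ given $U_i=u$. By (\ref{lam}),
$X(u')=\lam\{\tilde ua+\kappa(u)W/r\}$. Lemma~\ref{lm-B} (ii) gives
\[
\frac{\tilde B(X(u'))}{\kappa(u')}\ge
\frac{\tilde B\big(\tilde ua+\kappa(u)W/r\big)}{\kappa(u)} .
\]
Given $(r,\xi)$, Anderson's theorem and $\tilde u\ge u$ show that the right side is
stochastically at least $\tilde B(X(u))/\kappa(u)$. Integration over $(r,\xi)$
proves the assertion.

\smallskip
{\it Model (\ref{model-H}).} Write $Z_j=\Sigma_{ij}Z_i+W_j$. Again $W$ is centered
Gaussian and independent of $(Z_i,S)$. Let $A=S+Z_iZ_i^\top$ and $y=A^{-1/2}Z_i$, so
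that $S=A^{1/2}(I-yy^\top)A^{1/2}$. The density of $(S,Z_i)$ is proportional to
$(\det S)^{\nu/2-1}e^{-\mathrm{tr}A/2}$. Hence the density of $(A,y)$ is
proportional to
\[
(\det A)^{(\nu-1)/2}e^{-\mathrm{tr}A/2}\,(1-\|y\|^2)^{\nu/2-1},\qquad\|y\|<1 .
\]
It follows that $A$, $\xi=y/\|y\|$, $W$ and $U_i=\|y\|/(1-\|y\|^2)^{1/2}$ are
independent.

Let $D_t=I+(t-1)\xi\xi^\top$, so that $(I-yy^\top)^{-1/2}=D_{\kappa(U_i)}$. Then
$U_j=\|X_j(U_i)\|$, where
\[
X_j(u)=u\Sigma_{ij}\xi+D_{\kappa(u)}A^{-1/2}W_j .
\]
By (\ref{lam}),
\[
X_j(u')=D_\lam\big\{\tilde u\Sigma_{ij}\xi+D_{\kappa(u)}A^{-1/2}W_j\big\}.
\]
The matrix $D_\lam$ does not decrease norms, so deleting it does not increase
$\tilde B$. Anderson's theorem, applied given $(A,\xi)$, now shows that
$\tilde B(X(u'))$ is stochastically at least $\tilde B(X(u))$. \qed

\pf{Lemma \ref{lm-small}}
Let $a=1/\{2^{\nu/2}\Gamma(\nu/2+1)\}$ and $T=aS^{\nu/2}$. The density of $T$ is
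$\exp\{-(x/a)^{2/\nu}/2\}$, $x>0$. It is decreasing, equals $1$ at $0$, and is
log-concave because $\nu\le2$. In particular its hazard rate is nondecreasing and
at least $1$. The distribution function $H$ of $T$ is therefore concave, with
\begin{equation}\label{H}
1-e^{-x}\le H(x)\le x .
\end{equation}

Define $u_j$ by $G_{d_j,\nu}(u_j)=\alpha$, and let $Y_j=a\|Z_j\|^\nu/u_j^\nu$. Then
$(U_j/u_j)^\nu=Y_j/T$. For $\lam\ge1$, the concavity of $H$ gives
\[
G_{d_j,\nu}(\lam u_j)=EH(\lam^{-\nu}Y_j)\ge\lam^{-\nu}EH(Y_j)=\lam^{-\nu}\alpha .
\]
Thus $p_j\le k\alpha/n$ with $k\le n$ implies $Y_j/T\ge n/k$. If $\pS\le\alpha$, this
holds for some $k$ and at least $k$ indices $j$, so that $T\le n^{-1}\sum_jY_j$. By
independence and (\ref{H}),
\begin{equation}\label{small-1}
P\{\pS\le\alpha\}\le\frac1n\sum_{j=1}^nEY_j .
\end{equation}

Fix $j$, and let $\tau=EY_j$ and $Y'=\tau\|Z_j\|^2/d_j$. Both $Y_j$ and $Y'$ are
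multiples of powers of $\|Z_j\|$, with exponents $\nu\le2$ and $2$. Hence there is a
constant $y_0>0$ such that $(Y'-Y_j)(Y_j-y_0)\ge0$. It follows that
\[
e^{-Y'}\ge e^{-Y_j}-e^{-Y_j}(Y'-Y_j)\ge e^{-Y_j}-e^{-y_0}(Y'-Y_j).
\]
Since $EY'=EY_j$, taking expectations and using (\ref{H}) gives
\[
1-\alpha\le Ee^{-Y_j}\le Ee^{-Y'}=(1+2\tau/d_j)^{-d_j/2}\le(1+2\tau)^{-1/2}.
\]
Thus $\tau\le\alpha(1-\alpha/2)/(1-\alpha)^2$, and the lemma follows from
(\ref{small-1}). \qed

\pf{Theorem \ref{th-max}}
We have $\Omega_\gamma=\{B(\bU)>0\}$. By (\ref{split}), it suffices to prove the
stated bounds for $E\phi(V_i(U_i),B(\bU))$ with $i$ fixed.

Let $s$ be as in Lemma~\ref{lm-cond}, and let $w$ and $\eta$ be as in
Lemma~\ref{lm-pareto} with $d=d_i$. The variable $-\log p_i$ is standard
exponential and is an increasing function of $U_i$. When it equals $\ell$, we have
$V_i(U_i)=e^{\ell/\nu}$ and $\kappa(U_i)=e^{w(\ell)/\nu}$. For $0<t<1$, let
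$\beta_t(\ell)$ be the $t$-quantile of $B(\bU)/\kappa(U_i)^s$ given
$-\log p_i=\ell$. By Lemma~\ref{lm-cond}, $\beta_t(\ell)$ is nondecreasing in $\ell$.
Moreover,
\begin{equation}\label{quantile}
E\phi\big(V_i(U_i),B(\bU)\big)=\int_0^1\!\!\int_0^\infty
\phi\big(e^{\ell/\nu},e^{sw(\ell)/\nu}\beta_t(\ell)\big)e^{-\ell}\,d\ell\,dt .
\end{equation}

We bound the inner integral for each fixed $t$. Define
\[
k(z)=me^{-mz}(1-e^{-z})_+,\qquad z\in\real .
\]
Since $\nu=m+1$, direct calculation gives
\begin{equation}\label{k}
\int k(z)\,dz=\frac1\nu,\qquad \max_zk(z)=\Big(\frac m\nu\Big)^\nu .
\end{equation}
For $\beta>0$ and $c=b^{-1}(\beta)$ we have $1/\beta=\gamma mc^m$, so that
\[
\phi(v,\beta)v^{-\nu}=\gamma m(c/v)^m(1-c/v)_+=\gamma k\big(\log(v/c)\big).
\]
The set $L=\{\ell>0\colon\beta_t(\ell)>0\}$ is a half-line or is empty. The inner
integral in (\ref{quantile}) therefore equals $\gamma\int_Lk(z(\ell))\,d\ell$, where
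\[
z(\ell)=\frac\ell\nu+\frac{sw(\ell)}{\nu m}+\frac1m\log\{\gamma m\beta_t(\ell)\}.
\]
The last term is nondecreasing on $L$. Hence $z$ is increasing, and
\[
z'(\ell)\ge\frac{m+s\eta(\ell)}{\nu m}\quad\hbox{for almost all }\ell\in L .
\]
Let $K$ be an antiderivative of $k$. The function $K\circ z$ is nondecreasing, so
the integral of its derivative is at most its total increase. By (\ref{k}),
$\int_Lk(z)z'\,d\ell\le1/\nu$, and therefore
\begin{equation}\label{path}
\int_Lk(z(\ell))\{m+s\eta(\ell)\}\,d\ell\le m .
\end{equation}
As $\eta>0$, we get $\int_Lk(z)\,d\ell\le1$. This proves (i).

For (ii) we have $s=1$ and $m\ge1$. Then $(m/\nu)^m\le1/2$, so $\max k\le m/(2\nu)$ by
(\ref{k}). By (\ref{path}) and (\ref{eta}),
\[
\Big(m+\frac34\Big)\int_Lk(z)\,d\ell
\le m+\frac m{2\nu}\int_0^\infty\Big(\frac34-\eta\Big)_+d\ell
\le m\Big(1+\frac1{4\nu}\Big).
\]
Since $m+3/4=\nu-1/4$, this proves (\ref{max-F}). \qed

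\pf{Theorems \ref{th-F} and \ref{th-H}}
Let $\nu>1$, $\theta>1$ and $\alpha\le\theta^{-\nu}$. We first show that
\begin{equation}\label{include}
\{\pS\le\alpha\}\subset\Omega_\gamma\quad\hbox{for }\
\gamma=\frac{\alpha\theta^\nu}{m(\theta-1)} .
\end{equation}
Suppose that $p_{(k)}\le k\alpha/n$, and put $c=(k\alpha/n)^{-1/\nu}/\theta\ge1$. At
least $k$ of the $V_j(U_j)$ are no smaller than $\theta c$. Hence
\[
g_c(\bU)\ge\frac kn(\theta-1)c=\frac{(\theta-1)c^{-m}}{\alpha\theta^\nu}=b(c),
\]
which proves (\ref{include}).

For Theorem~\ref{th-H}, take $\theta=\nu/m$. The bound $\theta^\nu\alpha$ is trivial if
$\alpha>\theta^{-\nu}$. Otherwise (\ref{include}) holds with $\gamma=\theta^\nu\alpha$,
and Theorem~\ref{th-max} (i) applies. Also, $\{\nu/(\nu-1)\}^\nu$ decreases in $\nu$
and equals $4$ at $\nu=2$.

For Theorem~\ref{th-F}, we may assume that $\alpha\le1/e$. If $\nu\le2$, the result
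follows from Lemma~\ref{lm-small}, because $(1-1/e)^{-2}<2.51<e$. If $\nu>2$, put
$x=1/\nu$ and take $\theta=e^x$. By (\ref{include}) and (\ref{max-F}),
\[
P\{\pS\le\alpha\}\le e\alpha\,\frac{1+x/4}{x^{-1}(e^x-1)(1-x/4)} .
\]
The denominator is at least
\[
\Big(1+\frac x2+\frac{x^2}6\Big)\Big(1-\frac x4\Big)
=1+\frac x4+\frac{x^2(1-x)}{24}\ge1+\frac x4 .
\]
This proves (\ref{e-bound}). \qed

\pf{Theorem \ref{th-mt}}
Let $p^0_{(1)}\le\cdots\le p^0_{(n_0)}$ be the $p$-values of the true hypotheses, and
let $p^0=\min_kn_0p^0_{(k)}/k$. By Theorems~\ref{th-F} and \ref{th-H},
$P\{p^0\le x\}\le Cx$ for all $x>0$.

(i) Hommel's procedure is the closed testing procedure built from Simes tests. It
can reject a true hypothesis only if $p^0\le\alpha$. Suppose that Hochberg's
procedure makes $R$ rejections, of which $R_0\ge1$ are false. Then
$n_0-R_0\le n-R$, and
\[
p^0_{(R_0)}\le\frac{\alpha}{n-R+1}\le\frac{\alpha}{n_0-R_0+1}\le\frac{R_0\alpha}{n_0}.
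\]
Again $p^0\le\alpha$.

(ii) If the count at some $t>0$ equals $k\ge n_0t/\alpha$, then $k\ge1$ and
$p^0\le n_0t/k\le\alpha$.

(iii) We follow \cite{Su18}. If the Benjamini-Hochberg rule makes $R$ rejections, of
which $R_0\ge1$ are false, then $p^0_{(R_0)}\le\alpha R/n$. Hence $R_0/R\le q/p^0$, and
\[
\mathrm{FDR}\le E\min(1,q/p^0)\le\int_0^1\min(1,Cq/y)\,dy=Cq\log\{e/(Cq)\}.
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Anderson55}
T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric
convex set and some probability inequalities. {\it Proc. Amer. Math. Soc.},
6:170--176, 1955.

\bibitem{BH95}
Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a practical and
powerful approach to multiple testing. {\it J. Roy. Statist. Soc. Ser. B},
57:289--300, 1995.

\bibitem{BY01}
Y.~Benjamini and D.~Yekutieli. The control of the false discovery rate in multiple
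testing under dependency. {\it Ann. Statist.}, 29:1165--1188, 2001.

\bibitem{BlanchardR08}
G.~Blanchard and E.~Roquain. Two simple sufficient conditions for FDR control.
{\it Electron. J. Stat.}, 2:963--992, 2008.

\bibitem{FithianL22}
W.~Fithian and L.~Lei. Conditional calibration for false discovery rate control
under dependence. {\it Ann. Statist.}, 50:3091--3118, 2022.

\bibitem{GoemanS11}
J.~J. Goeman and A.~Solari. Multiple testing for exploratory research.
{\it Statist. Sci.}, 26:584--597, 2011.

\bibitem{Hochberg88}
Y.~Hochberg. A sharper Bonferroni procedure for multiple tests of significance.
{\it Biometrika}, 75:800--802, 1988.

\bibitem{Hommel83}
G.~Hommel. Tests of the overall hypothesis for arbitrary dependence structures.
{\it Biometrical J.}, 25:423--430, 1983.

\bibitem{Hommel88}
G.~Hommel. A stagewise rejective multiple test procedure based on a modified
Bonferroni test. {\it Biometrika}, 75:383--386, 1988.

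\bibitem{Ramdas26}
A.~Ramdas. Anchored multiple testing: a transparent use of e-closure to improve FDR
procedures. arXiv:2610.11279, 2026.

\bibitem{Sarkar98}
S.~K. Sarkar. Some probability inequalities for ordered MTP$_2$ random variables: a
proof of the Simes conjecture. {\it Ann. Statist.}, 26:494--504, 1998.

\bibitem{Sidak67}
Z.~\v Sid\'ak. Rectangular confidence regions for the means of multivariate normal
distributions. {\it J. Amer. Statist. Assoc.}, 62:626--633, 1967.

\bibitem{Simes86}
R.~J. Simes. An improved Bonferroni procedure for multiple tests of significance.
{\it Biometrika}, 73:751--754, 1986.

\bibitem{Su18}
W.~J. Su. The FDR-linking theorem. arXiv:1812.08965, 2018.

\bibitem{Wei26}
Z.~Wei. Uniform FDR consistency of the Benjamini-Hochberg procedure under Gaussian
dependence. arXiv:2611.40273, 2026.

\bibitem{Zhang26}
X.~Zhang. Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513,
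2026.

\end{thebibliography}

\end{document}
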